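\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{U_q(\mathfrak{su}_2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\ract}{\triangleleft}
\newcommand{\half}{\tfrac12}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\qInd}{q\text{-}\mathrm{Ind}_D}

\begin{document}

\title{\bf An Elementary Proof of the Local Index Formula\\
for the Quantum Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset on the
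small-time behavior of the twisted JLO-cocycle of the standard quantum
sphere, including the formula for the quantum index. The
pseudo-differential calculus and the Mellin transforms of the original
argument are replaced by one estimate on approximate eigenvectors of
$D^2$. The remainder in degree two comes out as $O(\eps^{1/2})$.
\end{abstract}

\section*{Introduction}

Spectral triples on $q$-deformed spaces often lie outside the scope of
the local index theorem of Connes and Moscovici~\cite{CM}. A basic
example is the Dirac operator $D$ on the standard Podle\'s
sphere~\cite{DS,SW}, whose spectral triple is not regular. Neshveyev and
Tuset~\cite[Theorem~4.1]{NT2} nevertheless found the small-$\eps$
behavior of the JLO-cocycle of $\eps^{1/2}D$ twisted by $k^2\in\U$, and
deduced that the volume cocycle of Schm\"udgen and Wagner computes the
quantum index.

Their proof builds a pseudo-differential calculus for the complex powers
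of $|D|$, with growth bounds on vertical strips. It then writes the
cochain of degree two as a triple Mellin integral and shifts the
contours. Rennie and Senior~\cite{RS} used the same calculus for the
resolvent cocycle with the opposite twist, and Matassa and
Yuncken~\cite{MY} developed a general theory of twisted calculi. Kr\"ahmer
and Wagner~\cite{KW} computed related residues from explicit matrix
coefficients. Wagner~\cite{W} calculated the indices and the pairings
separately for all quantum line bundles, which gives another proof of the
index formula, though not of the expansion.

In this paper we prove the whole theorem without complex analysis and
without a calculus of operators. By the Leibniz rule, multiplication by
an element of winding number $m$ takes an eigenvector of $D^2$ with
eigenvalue $\lambda$ to an approximate eigenvector with eigenvalue
$q^m\lambda$. The inequality
$|e^{-ty}-e^{-tz}|\le|y-z|/\max(y,z)$ transfers this to the heat
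operators, uniformly in $t$. So on each eigenspace every heat operator in
the JLO-cocycle can be replaced by a number, and the errors add up to two
geometric series. The passage to the index is also direct. An invariant
projection splits into finite matrices, one for each spin, and the
oscillating term of the expansion vanishes on it by an anticommutation
relation. Neither crossed products nor the twisted $(b,B)$-bicomplex is
needed.

Several ingredients come from earlier work. The commutation identity
behind Proposition~\ref{key} is noted in \cite{NT2} after Proposition~3.2,
as another way of setting up the calculus. Lemma~\ref{vol}(i) is due to
\cite{SW}, and Lemma~\ref{vol}(ii) takes the place of the coboundary
computation in \cite[Proposition~2.2]{NT2}. Versions of Lemma~\ref{trace}
appear in \cite{G,SW,NT2}. Lemma~\ref{heat} sharpens
\cite[Lemma~3.4]{NT2} using the same comparison with a geometric
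spectrum, and the H\"older estimate in higher degrees is standard. We
prove all of these below. We quote only the basic structure of $SU_q(2)$
and the two classical facts stated in Section~\ref{s1}. Numbered
references to \cite{NT2} are to the arXiv version.

\section{Cyclic Cocycles}\label{s1}

Let $\B$ be a unital algebra with an automorphism $\sigma$. A trilinear
form $\varphi$ on $\B$ is a twisted cyclic cocycle~\cite{KMT} if
\begin{equation}\label{hoch}
\varphi(b_0b_1,b_2,b_3)-\varphi(b_0,b_1b_2,b_3)+\varphi(b_0,b_1,b_2b_3)
=\varphi(\sigma(b_3)b_0,b_1,b_2)
\end{equation}
and $\varphi(b_1,b_2,b_3)=\varphi(\sigma(b_3),b_1,b_2)$. If
$\varphi(1,\cdot,\cdot)=0$, the second condition is the case $b_0=1$ of
the first.

Consider a Hilbert space with grading $\gamma$, an odd selfadjoint
operator $D$, and an even positive operator $\rho$ commuting with $D$.
The JLO-cochains~\cite{JLO} twisted by $\rho$ are
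\begin{multline*}
\Ch^{2n}(D)(\rho;b_0,\dots,b_{2n})\\
=\int_{\Delta_{2n}}\Tr\bigl(\gamma b_0e^{-t_0D^2}[D,b_1]e^{-t_1D^2}\cdots
[D,b_{2n}]e^{-t_{2n}D^2}\rho\bigr)\,dt,
\end{multline*}
where the $b_i$ are even and
$\Delta_m=\{(t_0,\dots,t_m)\mid t_i\ge0,\ \sum t_i=1\}$ has volume
$1/m!$. For an equivariant spectral triple they form a twisted entire
cyclic cocycle~\cite{G,NT2}. This is the setting of the theorem, but the
cocycle property will not be used.

The first fact we quote is the H\"older inequality~\cite{Si}: if $K\ge0$
is of trace class, $c_0,\dots,c_m$ are bounded and $t\in\Delta_m$, then
\begin{equation}\label{holder}
\|c_0K^{t_0}\cdots c_mK^{t_m}\|_1\le\|c_0\|\cdots\|c_m\|\Tr K.
\end{equation}
The second is the index formula of Getzler and Szenes~\cite{GS}, which we
need only for matrices: if the Hilbert space is finite dimensional and
$p=p_+\oplus p_-$ is an even projection, then
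\begin{equation}\label{gs}
\Ind(p_-Dp_+)=\Ch^0(D)(1;p)
+\sum_{n\ge1}(-1)^n\frac{(2n)!}{n!}\Ch^{2n}(D)(1;p-\half,p,\dots,p).
\end{equation}

\section{The Volume Form on the Quantum Sphere}\label{s2}

We keep the conventions of \cite{NT2}. The standard facts recalled here
can be found in \cite{KS} or, with left and right interchanged, in
\cite[Section~2]{SW}. Fix $q\in(0,1)$ and put $\mu=q^{-1}-q$ and
$[x]=(q^{-x}-q^x)/\mu$. The Hopf $*$-algebra $\U$ has generators
$e$, $f=e^*$ and an invertible $k=k^*$, with
\begin{gather*}
ke=qek,\qquad ef-fe=(k^{-2}-k^2)/\mu,\\
\hat\Delta(k)=k\otimes k,\qquad
\hat\Delta(\omega)=\omega\otimes k^{-1}+k\otimes\omega\quad(\omega=e,f).
\end{gather*}
We write $\hat\Delta(\omega)=\omega_{(0)}\otimes\omega_{(1)}$ and denote
the counit by $\hat\eps$. With $\rho=k^2$, the antipode satisfies
$\hat S^2(\omega)=\rho^{-1}\omega\rho$. In the representation $V_s$ of
spin $s\in\half\Z_+$ the trace of $\rho$ is $[2s+1]$.

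Let $(\A,\Delta)$ be the Hopf $*$-algebra of matrix coefficients of these
representations. It carries the commuting actions
\[
\pr_\omega a=(\iota\otimes\omega)\Delta(a),\qquad
a\ract\omega=(\omega\otimes\iota)\Delta(a),
\]
and the Haar state $h$ is invariant under both. Put
\[
\sigma(a)=a\ract\rho,\qquad
\A_m=\{a\in\A\mid\pr_ka=q^{m/2}a\},\qquad \B=\A_0.
\]
The norm closure of $\B$ is $C(S^2_q)$. We have
$\pr_e\A_m\subset\A_{m+2}$ and $\pr_f\A_m\subset\A_{m-2}$. For
$x\in\A_m$ and $y\in\A_j$, the Leibniz rule and the modular property of
$h$ read
\begin{align}
\pr_\omega(xy)&=q^{-j/2}\pr_\omega(x)\,y+q^{m/2}x\,\pr_\omega(y)
\qquad(\omega=e,f),\label{leib}\\
h(\sigma(x)y)&=q^{-m}h(yx).\label{mod}
\end{align}
In particular $\pr_e$ and $\pr_f$ are derivations from $\B$ to $\A$.

For the scalar product defined by $h$, left multiplication by any
$a\in\A$ is bounded, and both $\omega\mapsto\pr_\omega$ and
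$\omega\mapsto(\,\cdot\,)\ract\hat S^{-1}(\omega)$ are
$*$-representations. The operators of the latter are denoted simply by
$\omega$. They satisfy
\begin{equation}\label{cov}
\hat S(\omega_{(0)})\,a\,\omega_{(1)}=a\ract\omega,\qquad
\rho^{-t}a\rho^t=a\ract\rho^t .
\end{equation}
By the Peter--Weyl theorem, $\A_m$ is the orthogonal sum of one copy of
$V_s$ for each $s\in\frac{|m|}2+\Z_+$. On this copy
\begin{equation}\label{cas}
\pr_f\pr_e=[s+\half]^2-[\tfrac{m+1}2]^2,\qquad
\pr_e\pr_f=[s+\half]^2-[\tfrac{m-1}2]^2 .
\end{equation}

The volume form is $\tau=q^2\tau_1-\tau_2$, where
\[
\tau_1(b_0,b_1,b_2)=h(b_0\,\pr_e(b_1)\pr_f(b_2)),\qquad
\tau_2(b_0,b_1,b_2)=h(b_0\,\pr_f(b_1)\pr_e(b_2)).
\]

Let $X$ be a finite direct sum of representations $V_s$. A projection
$p\in\B\otimes\End(X)$ is called invariant if it commutes with $\U$ on
the tensor product $\A\otimes X$. The classes of such projections
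generate $K_0^{SU_q(2)}(C(S^2_q))$, see \cite{NT1}. We extend every
multilinear form $\varphi$ on $\B$ to $\B\otimes\End(X)$ by
\[
\varphi(b_0\otimes T_0,\dots,b_n\otimes T_n)
=\varphi(b_0,\dots,b_n)\Tr(\rho\,T_0\cdots T_n).
\]
The pairing of a twisted cyclic $2$-cocycle $\varphi$ with $[p]$ is then
$\varphi(p,p,p)$.

\begin{lem}\label{vol}
{\rm(i)} The form $\tau$ is a twisted cyclic cocycle, and
$\tau(1,\cdot,\cdot)=0$.

{\rm(ii)} If $p$ is an invariant projection and $u=p-\half$, then
\[
\tau_2(u,p,p)=-q^2\tau_1(u,p,p),\qquad \tau(p,p,p)=2q^2\tau_1(u,p,p).
\]
\end{lem}

\begin{proof}
Since $\pr_e$ and $\pr_f$ are derivations, the left side of \eqref{hoch}
for $\tau_1$ collapses to $h(b_0\pr_e(b_1)\pr_f(b_2)b_3)$. By \eqref{mod}
this is the right side, and the same holds for $\tau_2$. Next, $h$
vanishes on $\pr_e(b_1\pr_fb_2)$ and on $\pr_f(b_1\pr_eb_2)$. By
\eqref{leib} and \eqref{cas} this gives
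\[
q\,\tau_1(1,b_1,b_2)=-h(b_1\pr_e\pr_fb_2)=-h(b_1\pr_f\pr_eb_2)
=q^{-1}\tau_2(1,b_1,b_2).
\]
So $\tau(1,\cdot,\cdot)=0$, and (i) follows.

For (ii), put $\phi=h\otimes\Tr(\rho\,\cdot)$, $E=\pr_e(p)$ and
$F=\pr_f(p)$, with the derivations applied entrywise. The automorphism
$\sigma\otimes\operatorname{Ad}\rho^{-1}$ fixes $p$ and commutes with
$\pr_f$, so it fixes $F\in\A_{-2}\otimes\End(X)$. Hence \eqref{mod} gives
$\phi(FY)=q^2\phi(YF)$ for all $Y\in\A\otimes\End(X)$. Applying $\pr_f$
to $u^2=\frac14$ gives $uF=-Fu$. Therefore
\[
\tau_2(u,p,p)=\phi(uFE)=-\phi(FuE)=-q^2\phi(uEF)=-q^2\tau_1(u,p,p).
\]
The second identity follows, because $\tau(p,p,p)=\tau(u,p,p)$ by (i).
\end{proof}

\section{The Dirac Operator}\label{s3}

Let $H_\pm$ be the Hilbert space completion of $\A_{\pm1}$, and let
$H=H_+\oplus H_-$ with grading $\gamma$. The Dirac operator and, by
\eqref{leib}, its commutator with $b\in\B$ are
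\begin{equation}\label{dirac}
D=\begin{pmatrix}0&\pr_e\\ \pr_f&0\end{pmatrix},\qquad
[D,b]=\begin{pmatrix}0&q^{1/2}\pr_e(b)\\ q^{-1/2}\pr_f(b)&0\end{pmatrix}.
\end{equation}
For $n\ge1$ let $P_n^\pm$ be the projection onto the copy of $V_{n-1/2}$
in $H_\pm$. It commutes with $\U$, and $\Tr(P_n^\pm\rho)=[2n]$. By
\eqref{cas}, $D^2P_n^\pm=[n]^2P_n^\pm$. We write $P_n$ for either of the
two sequences $P_n^\pm$.

\begin{lem}\label{trace}
For $b\in\B$ we have $\Tr(bP_n\rho)=[2n]\,h(b)$.
\end{lem}

\begin{proof}
For $\omega\in\U$,
\[
\omega_{(1)}\rho\hat S(\omega_{(0)})
=\rho\hat S\bigl(\omega_{(0)}\hat S(\omega_{(1)})\bigr)
=\hat\eps(\omega)\rho .
\]
So by \eqref{cov} and the cyclicity of the trace, the functional
$b\mapsto\Tr(P_nbP_n\rho)$ is invariant under $\ract$. The trivial
representation occurs only once in $\B$, so this functional is a multiple
of $h$. Evaluate at $b=1$.
\end{proof}

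The next estimate replaces the pseudo-differential calculus.

\begin{prop}\label{key}
Let $x\in\A_m$, where $m\in\{0,-2\}$ if $P_n=P_n^+$ and $m\in\{0,2\}$ if
$P_n=P_n^-$. There is a constant $c$ such that
\[
\bigl\|\bigl(e^{-tD^2}-e^{-tq^m[n]^2}\bigr)xP_n\bigr\|\le\frac{c}{[n]}
\qquad\text{for all }t\ge0\text{ and }n\ge1.
\]
\end{prop}

\begin{proof}
Let $\xi$ be a unit vector in the range of $P_n$. The condition on $m$
says that $x\xi\in\A_1\oplus\A_{-1}$. Applying \eqref{leib} twice, we get
\[
\pr_f\pr_e(x\xi)=q^mx\,\pr_f\pr_e\xi+c_1\pr_f(x)\,\pr_e\xi
+c_2\pr_e(x)\,\pr_f\xi+c_3(\pr_f\pr_ex)\,\xi,
\]
where the $c_i$ are powers of $q$ independent of $n$ and $\xi$. By
\eqref{cas}, the vectors $\pr_e\xi$ and $\pr_f\xi$ have norm at most
$[n]$, and $D^2-\pr_f\pr_e$ equals $1$ on $\A_1$ and $0$ on $\A_{-1}$.
Since $[n]\ge1$, it follows that
\[
\|(D^2-\lambda)x\xi\|\le c'[n],\qquad\text{where }\lambda=q^m[n]^2,
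\]
with $c'$ independent of $n$ and $\xi$.

For $0\le y<z$, convexity of the exponential gives
$e^{-ty}\le(1-y/z)+(y/z)e^{-tz}$, whence $0\le e^{-ty}-e^{-tz}\le(z-y)/z$.
Thus $|e^{-ty}-e^{-t\lambda}|\le|y-\lambda|/\lambda$ for all $t,y\ge0$.
By the spectral theorem,
\[
\|(e^{-tD^2}-e^{-t\lambda})x\xi\|\le\lambda^{-1}\|(D^2-\lambda)x\xi\|
\le c'q^{-m}/[n].\qedhere
\]
\end{proof}

It remains to look at the scalar function
\[
\theta(t)=\Tr_{H_\pm}(e^{-tD^2}\rho)=\sum_{n\ge1}[2n]\,e^{-t[n]^2}.
\]
In \cite{NT2} it is written $\Tr(e^{-tC}\rho)$, with $C$ the Casimir
element.

\begin{lem}\label{heat}
As $\eps\to0+$,
\[
\theta(\eps)=O(\eps^{-1}),\qquad
\theta(q^{-2}\eps)=q^2\theta(\eps)+O(1),\qquad
\eps\int_{q^2}^1\theta(\eps t)\,dt=\mu+O(\eps).
\]
\end{lem}

\begin{proof}
Put $\nu_n=\mu^{-2}q^{-2n}$ and
$\theta_0(t)=\mu\sum_{n\in\Z}\nu_ne^{-t\nu_n}$. A shift of the index and
a telescoping sum give
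\[
\theta_0(q^{-2}\eps)=q^2\theta_0(\eps),\qquad
\eps\int_{q^2}^1\theta_0(\eps t)\,dt
=\mu\sum_{n\in\Z}(e^{-\eps\nu_{n-1}}-e^{-\eps\nu_n})=\mu .
\]
The continuous function $\eps\theta_0(\eps)$ is invariant under
$\eps\mapsto q^2\eps$, hence bounded. For $n\ge1$ we have
$[n]^2=\nu_n+O(1)$ and $[2n]=\mu\nu_n-q^{2n}/\mu$. Since
$\sum_{n\ge1}q^{2n}$ and $\sum_{n\le0}\nu_n$ converge,
\[
\theta(\eps)=(1+O(\eps))\bigl(\theta_0(\eps)+O(1)\bigr)
=\theta_0(\eps)+O(1).
\]
All three assertions follow.
\end{proof}

\section{Local Index Formula}\label{s4}

For $\eps>0$ and $b_i\in\B$ put
\[
\psi^\eps_{2n}(b_0,\dots,b_{2n})
=\Ch^{2n}(\eps^{1/2}D)(\rho;b_0,\dots,b_{2n}).
\]
Norms of multilinear forms on $\B$ are taken with respect to the norm
\[
b\mapsto\max_{0\le t\le1}
\bigl(\|b\ract\rho^t\|+\|[D,b\ract\rho^t]\|\bigr).
\]

We begin with a bound valid in every degree. Let $K=e^{-\eps D^2}\rho$,
so that $\Tr K=2\theta(\eps)$. By \eqref{cov}, the operator under the
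trace in $\psi^\eps_{2n}$ agrees on $\A_1\oplus\A_{-1}$ with
\[
\eps^n\gamma b_0K^{t_0}[D,b_1\ract\rho^{t_0}]K^{t_1}\cdots
[D,b_{2n}\ract\rho^{t_0+\dots+t_{2n-1}}]K^{t_{2n}}.
\]
By \eqref{holder} it is of trace class, and
\begin{equation}\label{high}
\|\psi^\eps_{2n}\|\le\frac{2\eps^n\theta(\eps)}{(2n)!}.
\end{equation}

In degree zero, Lemma~\ref{trace} shows that $H_+$ and $H_-$ contribute
$\pm h(b_0)\theta(\eps)$. Hence $\psi_0^\eps=0$.

For degree two, fix $b_0,b_1,b_2\in\B$. By \eqref{dirac}, the
contribution of $H_\pm$ to $\psi_2^\eps(b_0,b_1,b_2)$ is
\[
\pm\,\eps\int_{\Delta_2}\sum_{n\ge1}
\Tr\bigl(b_0e^{-\eps t_0D^2}x_1e^{-\eps t_1D^2}x_2P_n\rho\bigr)\,
e^{-\eps t_2[n]^2}\,dt,
\]
where $P_n=P_n^\pm$, $x_2\in\A_m$, and
\[
(x_1,x_2,m)=(\pr_eb_1,\pr_fb_2,-2)\ \text{ on }H_+,\qquad
(x_1,x_2,m)=(\pr_fb_1,\pr_eb_2,2)\ \text{ on }H_-.
\]
Apply Proposition~\ref{key} first to $x_2$ and then to $x_1x_2\in\A_0$.
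In operator norm, uniformly in $\eps$ and $t$,
\begin{align*}
e^{-\eps t_0D^2}x_1e^{-\eps t_1D^2}x_2P_n
&=e^{-\eps q^mt_1[n]^2}e^{-\eps t_0D^2}x_1x_2P_n+O([n]^{-1})\\
&=e^{-\eps(t_0+q^mt_1)[n]^2}x_1x_2P_n+O([n]^{-1}).
\end{align*}
We have $|\Tr(TP_n\rho)|\le[2n]\,\|T\|$ and $[2n]/[n]\le2q^{-n}$. So by
Lemma~\ref{trace} the $n$th summand above is
\[
h(b_0x_1x_2)\,[2n]\,e^{-\eps(t_0+q^mt_1+t_2)[n]^2}
+O\bigl(q^{-n}e^{-\eps t_2[n]^2}\bigr).
\]
As $[n]\ge q^{1-n}$, the total error is at most a constant times
\[
\sum_{n\ge1}q^{-n}\,\eps\int_0^1e^{-\eps t_2[n]^2}dt_2
\le\sum_{n\ge1}\min(\eps q^{-n},q^{n-2})=O(\eps^{1/2}),
\]
the last sum being split where $q^n$ passes $\eps^{1/2}$. The main terms
sum to $h(b_0x_1x_2)\,\theta(\eps(1-t_1+q^mt_1))$. Therefore
\begin{equation}\label{two}
\begin{gathered}
\psi_2^\eps=I(q^{-2})\,\tau_1-I(q^2)\,\tau_2+O(\eps^{1/2}),\\
I(r)=\eps\int_0^1(1-t)\,\theta(\eps(1-t+rt))\,dt .
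\end{gathered}
\end{equation}
Put $J=\eps(1-q^2)^{-2}\int_{q^2}^1v\,\theta(\eps v)\,dv$. A linear
change of variable, followed by Lemma~\ref{heat}, gives
\begin{equation}\label{I}
\begin{aligned}
I(q^2)&=\frac{\eps}{(1-q^2)^2}\int_{q^2}^1(v-q^2)\,\theta(\eps v)\,dv
=J-\frac q{1-q^2}+O(\eps),\\
I(q^{-2})&=\frac{\eps}{(1-q^2)^2}\int_{q^2}^1(1-v)\,
\theta(q^{-2}\eps v)\,dv
=\frac q{1-q^2}-q^2J+O(\eps).
\end{aligned}
\end{equation}

For an invariant projection $p$ we write $D$, $\gamma$ and $\rho$ also
for $D\otimes1$, $\gamma\otimes1$ and $\rho\otimes\rho$ on $H\otimes X$.
Since $D$ has compact resolvent and $[D,p]$ is bounded, $pDp$ has finite
dimensional kernel in $p(H\otimes X)$. The quantum index is
\[
\qInd([p])=\Tr(\rho|_{\Ker p_-Dp_+})-\Tr(\rho|_{\Ker p_+Dp_-}).
\]
We can now state \cite[Theorem~4.1]{NT2}, with $O(\eps^{1/2})$ in place
of $o(1)$ and with $\delta=0$ allowed.

\begin{thm}\label{main}
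We have $\psi_0^\eps=0$. On every triple of elements of $\B$, as
$\eps\to0+$,
\[
\psi_2^\eps=\frac q{1-q^2}(\tau_1+\tau_2)
-(q^2\tau_1+\tau_2)\frac{\eps}{(1-q^2)^2}\int_{q^2}^1\theta(\eps t)\,t\,dt
+O(\eps^{1/2}).
\]
For every $\delta\ge0$ there is a constant $C_\delta$ such that
\[
\|\psi^\eps_{2n}\|\le C_\delta\frac{\eps^{n-1-\delta}}{(2n)!}
\qquad\text{for all }\eps>0\text{ and }n>1.
\]
The map $\qInd$ on $K_0^{SU_q(2)}(C(S^2_q))$ coincides with the pairing
with the twisted cyclic cocycle $-q^{-1}\tau$.
\end{thm}

\begin{proof}
We have seen that $\psi_0^\eps=0$, and \eqref{two} and \eqref{I} give the
formula for $\psi_2^\eps$. The norm bound follows from \eqref{high},
because $\eps^{1+\delta}\theta(\eps)$ is bounded: use Lemma~\ref{heat}
for $\eps\le1$, and $\theta(\eps)\le e^{1-\eps}\theta(1)$ for $\eps\ge1$.

Let $p$ be an invariant projection and $u=p-\half$. Decompose
$H\otimes X=\bigoplus_sV_s\otimes M_s$ into isotypic components. Each
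$M_s$ is finite dimensional, since $V_s$ occurs in $V_{n-1/2}\otimes X$
for only finitely many $n$. The operators $\gamma$, $D$ and $p$ commute
with $\U$, so they are given by matrices $\gamma_s$, $D_s$ and $p_s$ on
$M_s$, while $\rho$ acts on the factor $V_s$. Hence
\begin{gather*}
\qInd([p])=\sum_s[2s+1]\Ind\bigl((p_s)_-D_s(p_s)_+\bigr),\\
\sum_s[2s+1]\Tr e^{-\eps D_s^2}=2\theta(\eps)\Tr(\rho|_X).
\end{gather*}
Apply \eqref{gs} to $\eps^{1/2}D_s$ and $p_s$, multiply by $[2s+1]$, and
sum over $s$. By \eqref{holder}, the absolute values of the terms of
degree $2n$ add up to at most
\[
2\theta(\eps)\Tr(\rho|_X)\,\frac{\eps^n\|[D,p]\|^{2n}}{n!}.
\]
So the double series converges absolutely, and the terms with $n\ge2$
contribute $O(\eps)$ in total. The terms with $n=0$ and $n=1$ sum to
$\psi_0^\eps(p)=0$ and $-2\psi_2^\eps(u,p,p)$. By Lemma~\ref{vol}(ii), on
the triple $(u,p,p)$ the form $q^2\tau_1+\tau_2$ vanishes and
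$\tau_1+\tau_2$ equals $(1-q^2)\tau_1$. The formula for $\psi_2^\eps$
therefore gives
\[
\qInd([p])=-2q\,\tau_1(u,p,p)+O(\eps^{1/2})
=-q^{-1}\tau(p,p,p)+O(\eps^{1/2}).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
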